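\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\porb}{\pi_1^{\rm orb}}
\newcommand{\st}{{\rm st}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Log Calabi--Yau surfaces and the Lefschetz theorem]{Fundamental groups of log Calabi--Yau surfaces via the Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fundamental groups, Calabi--Yau surfaces, Lefschetz theorem}
\subjclass[2020]{Primary 14E30, 14F35}

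\begin{abstract}
Gachet, Liu and Moraga showed that the orbifold fundamental group of a log canonical Calabi--Yau surface pair has a normal subgroup of index at most $7200$ which is abelian of rank at most $4$ or a quotient of a Heisenberg group. We give a short proof of this theorem. We run a minimal model program chosen so that, in the only difficult case, the reduced boundary becomes ample. The group is then generated by loops near a single boundary curve. This replaces the theory of complements and the case analysis of del Pezzo surfaces. We also find that the index can be lowered to $6$ when the group is not virtually abelian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety of non-negative curvature is expected to have a small fundamental group. For a singular pair $(X,\Delta)$, the group to consider is the orbifold fundamental group $\porb(X,\Delta)$. Campana and Claudon \cite{CC14} used orbifold K\"ahler metrics to study it for klt surface pairs with standard coefficients: it is finite for Fano pairs and virtually abelian for Calabi--Yau pairs. Log canonical pairs behave like open varieties, and they bring in the Heisenberg groups
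\[
H_k:=\langle a,b,c\mid [a,b]=[a,c]=a^k[b,c]=1\rangle .
\]
Gachet, Liu and Moraga \cite{GLM23} obtained a sharp structure theorem for log canonical Calabi--Yau surface pairs.

Qualitative results have since appeared in all dimensions; see \cite{BF26} for klt pairs and \cite{JL26} for special quasi-projective varieties. In particular, Fu and Song \cite{FS26} prove that $\porb(X,\Delta)$ is virtually nilpotent whenever $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef. They use singular twisted K\"ahler--Einstein metrics and RCD spaces, and they do not bound the index or the rank.

\subsection{Main results}
The purpose of this article is a short proof of the main theorem of \cite{GLM23}, with its optimal constants. The \emph{rank} of a group is its least number of generators.

\begin{alphtheorem}[Gachet--Liu--Moraga]\label{thm:main}
For every log canonical Calabi--Yau surface pair $(X,\Delta)$, the group $\porb(X,\Delta)$ has a normal subgroup of index at most $7200$ which is
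\begin{itemize}
\item abelian of rank at most $4$, or
\item a quotient of $H_k$ for some $k\ge1$, and so nilpotent of length at most $2$.
\end{itemize}
\end{alphtheorem}

The same proof gives the following complement, to be compared with the covers of degree at most $96$ in \cite[Theorem C]{GLM23}.

\begin{alphtheorem}\label{thm:six}
If the group in Theorem~\ref{thm:main} is not virtually abelian, then it has a normal subgroup of index at most $6$ isomorphic to $H_k$ for some $k\ge1$.
\end{alphtheorem}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
We first show that $G=\porb(X,\Delta)$ is virtually polycyclic. On a dlt model, we run the MMP for $K_X+\Delta^{\st}-\lfloor\Delta\rfloor$, where $\Delta^{\st}$ is the standard approximation of $\Delta$. There are three outcomes.

\medskip
\noindent\underline{\textit{Case 1:}} A compact Fano or Calabi--Yau orbifold. Then \cite{CC14} applies.

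\medskip
\noindent\underline{\textit{Case 2:}} A $\pp^1$-fibration. Then the group is built from the groups of two curves.

\medskip
\noindent\underline{\textit{Case 3:}} A surface on which $\lfloor\Delta\rfloor$ has an ample component $S$. Every neighborhood of $S$ contains a general hyperplane section, so by the Lefschetz theorem it carries the whole group. Away from finitely many points, the punctured neighborhood is a circle bundle over $S$ up to homotopy, and adjunction controls its base.

\medskip
Case 3 is where the argument departs from \cite{GLM23}. It takes the place of Sections~7 and~8 of that paper. Complements, coregularity, the characterization of toric pairs, the classification of Gorenstein del Pezzo surfaces and the theorem of Keel and M\textsuperscript{c}Kernan are no longer needed. Nor do we use the canonical bundle formula.

Once $G$ is virtually polycyclic, it is residually finite, and the bounds come from the finite covers of $X$. If they are all rational, we use the Jordan constant of the Cremona group. Otherwise, some cover is birational to a K3 surface, to an abelian surface, or to a ruled surface over an elliptic curve. In the last case, we find the required subgroup as a centralizer.

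\subsection{Relation to earlier work}
The division according to the birational type of the covers, the passage from the Jordan property to residually finite groups, and the treatment of K3 and abelian covers follow \cite[Sections 3, 4 and 6]{GLM23}. We prove everything that we take from there. The use of the log MMP to reach Cases 1 and 2 comes from \cite{CC14}. Making the boundary ample in order to apply a Lefschetz theorem is an idea of Koll\'ar and Xu \cite{KX16} in their work on dual complexes. Neighborhoods of ample curves and the exact sequence of a fibration are central in Nori's paper \cite{Nor83}. Our description of the neighborhood is a version of Mumford's plumbing \cite{Mum61}; see \cite{FM23} for the local analogue at log canonical singularities.

The external results that we need, beyond standard surface theory, are stated in Subsection~\ref{subsec:quoted}. They are either classical or already among the inputs of \cite{GLM23}. We use nothing from \cite{BF26,FS26,JL26}.

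\section{Preliminaries}

All varieties are complex. A \emph{pair} $(X,\Delta)$ consists of a normal projective variety and a $\qq$-divisor $\Delta=\sum d_PP$ with $0\le d_P\le1$. It is \emph{Calabi--Yau} if $K_X+\Delta\equiv0$. Our terminology for singularities is that of \cite{KM98}.

\subsection{The orbifold fundamental group}
For each prime divisor $P$, put $m_P:=\lfloor 1/(1-d_P)\rfloor\in\{1,2,\dots,\infty\}$, and let $\Delta^{\st}:=\sum(1-1/m_P)P$. The pair has \emph{standard coefficients} if $\Delta=\Delta^{\st}$. Throughout, we write
\[
U:=X_{\rm reg}\setminus\Supp\Delta^{\st},\qquad
G:=\porb(X,\Delta)=\pi_1(U)/\langle\!\langle\gamma_P^{m_P}\mid m_P<\infty\rangle\!\rangle ,
\]
where $\gamma_P$ is a meridian of $P$. By convention, every integer divides $\infty$.

If $U'\subset U$ is Zariski open and non-empty, then $\pi_1(U')\to\pi_1(U)$ is onto, and its kernel is normally generated by the meridians of the divisors removed. So $G$ can be computed on $U'$, by imposing $\gamma_P^{m_P}=1$ for all $P\subset X\setminus U'$ with $m_P<\infty$.

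\begin{lemma}\label{lem:birational}
Let $\varphi\colon X\to X_0$ be a birational morphism of normal projective surfaces. Then $\porb(X,\Delta)$ is a quotient of $\porb(X_0,\varphi_*\Delta)$. The two groups agree if all exceptional curves have coefficient one in $\Delta$.
\end{lemma}

\begin{proof}
Compute both groups on a common open set. The additional relations on $X$ are those of the exceptional curves with $m_P<\infty$.
\end{proof}

Let $(X,\Delta)$ be an lc Calabi--Yau surface pair. By Lemma~\ref{lem:birational}, a $\qq$-factorial dlt modification \cite[1.34--1.36]{Kol13} does not change $G$. If $(X,\Delta)$ is $\qq$-factorial and dlt, then by \cite[2.39, 2.41]{KM98}
\begin{equation}\label{eq:dlt}
(X,B)\text{ is klt whenever }0\le B\le\Delta\text{ and }\lfloor B\rfloor=0.
\end{equation}

A normal subgroup $H\triangleleft G$ of finite index defines a finite \'etale cover of $U$. We call the normalization $p\colon Y\to X$ of $X$ in it the \emph{cover attached to $H$}. The group $G/H$ acts faithfully on $Y$, with quotient $X$. The ramification index $e_P$ over $P$ is the order of $\gamma_P$ in $G/H$, so it divides $m_P$. Write $K_Y+\Delta_Y=p^*(K_X+\Delta)$. Each curve over $P$ appears in $\Delta_Y$ with coefficient
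\begin{equation}\label{eq:coeff}
1-e_P(1-d_P)\ge0 .
\end{equation}
By \cite[5.20]{KM98}, $(Y,\Delta_Y)$ is an lc Calabi--Yau pair, and it is klt if and only if $(X,\Delta)$ is. We also recall that the crepant pullback of an effective boundary to the minimal resolution of a surface is effective.

\subsection{Curve pairs}\label{subsec:curves}
Let $(C,\Theta)$ be a curve pair with standard coefficients and $\deg(K_C+\Theta)\le0$. Its \emph{signature} is the list of those $m_P$ that exceed $1$. The possibilities are classical.
\begin{itemize}
\item \emph{Cyclic type:} $\pp^1$ with at most two marked points. The group is cyclic, generated by a meridian.
\item \emph{Dihedral type:} $\pp^1$ with signature $(2,2,n)$, where $3\le n\le\infty$. The meridian $z$ of the third point generates a subgroup of index $2$, and every element outside this subgroup conjugates $z$ to $z^{-1}$.
\item \emph{Polyhedral type:} $\pp^1$ with signature $(2,2,2)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The group is $(\zz/2\zz)^2$, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.
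\item \emph{Elliptic type:} $\deg(K_C+\Theta)=0$ and $\lfloor\Theta\rfloor=0$. The pair is the quotient of an elliptic curve by a rotation group $\mu_n$ with $n\le6$, and its group is $\zz^2\rtimes\mu_n$.
\end{itemize}
All these groups are virtually polycyclic. The class of virtually polycyclic groups is closed under quotients and extensions, and its members are finitely generated and residually finite \cite[Chapter 1]{Seg83}.

\subsection{Results from the literature}\label{subsec:quoted}

\begin{theorem}[Lefschetz theorem, {\cite[Theorem 1.1]{FL81}}]\label{thm:lefschetz}
Let $U\subset\pp^n$ be a smooth connected locally closed surface. For all hyperplanes $L$ in a non-empty Zariski open set, $U\cap L$ is connected and $\pi_1(U\cap L)\to\pi_1(U)$ is onto.
\end{theorem}

\begin{theorem}[{\cite[Theorems 5.2 and 4.2]{CC14}}]\label{thm:CC}
Let $(X,B)$ be a klt surface pair with standard coefficients.
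\begin{enumerate}
\item Every point $x\in X$ has a chart $q\colon(\cc^2,0)\to(\cc^2,0)/\Gamma\simeq(X,x)$, with $\Gamma\subset{\rm GL}_2(\cc)$ finite and $q^*(K_X+B)=K_{\cc^2}$.
\item The group $\porb(X,B)$ is finite if $-(K_X+B)$ is ample, and virtually abelian if $K_X+B\equiv0$.
\end{enumerate}
\end{theorem}

We also use abundance in the following form: a klt pair with $K_X+B\equiv0$ has $K_X+B\sim_{\qq}0$ \cite[Corollary V.4.9]{Nak04}. The constants in Theorem~\ref{thm:main} come from four facts on finite groups.

\begin{theorem}\label{thm:finite}
The following hold.
\begin{enumerate}
\item Every finite subgroup of ${\rm Bir}(\pp^2)$ has a normal abelian subgroup of index at most $7200$ \textup{(Yasinsky \cite{Yas17})}.
\item If $\ell$ is prime and $(\zz/\ell\zz)^r\subset{\rm Bir}(\pp^2)$, then $r\le4$ \textup{(Beauville \cite{Bea07})}.
\item A finite group of automorphisms of a K3 surface has order at most $3840$ \textup{(Kond\=o \cite{Kon99})}.
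\item The order of a finite subgroup of ${\rm GL}_4(\zz)$ divides $5760$ \textup{(Minkowski, see \cite{Ser07})}.
\end{enumerate}
\end{theorem}

\section{Surface pairs with an ample boundary curve}\label{sec:ample}

This section contains the key step of the proof.

\begin{proposition}\label{prop:ample}
Let $(X,\Delta)$ be a $\qq$-factorial lc surface pair with standard coefficients. Write $\Delta=D+B$ with $D=\lfloor\Delta\rfloor$, and suppose that $(X,B)$ is klt. If $D$ has an ample component $S$ with $(K_X+\Delta)\cdot S\le0$, then $G$ is virtually polycyclic.
\end{proposition}

The ampleness of $S$ enters only through the next lemma.

\begin{lemma}\label{lem:neighborhood}
Let $V$ be an analytic open neighborhood of $S$ with $V\cap U$ connected. Then $\pi_1(V\cap U)\to G$ is onto.
\end{lemma}

\begin{proof}
Embed $X$ by a very ample multiple of $S$, so that $S$ is the support of a hyperplane section. Since $X\setminus V$ is compact, every nearby hyperplane $L$ satisfies $X\cap L\subset V$. Apply Theorem~\ref{thm:lefschetz} to a general such $L$.
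\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ample}]
Let $\Sigma\subset S$ be the finite set of points at which $X$ or $\Supp\Delta$ is singular. By a \emph{branch} we mean a point of the normalization $S^\nu$ lying over $\Sigma$.

\medskip
\noindent\underline{\textit{Step 1:}} Charts and adjunction.

For $x\in\Sigma$, take a chart $q$ of $(X,B)$, with group $\Gamma$, as in Theorem~\ref{thm:CC}(1). The divisor $\tilde D:=q^*D$ is reduced and $(\cc^2,\tilde D)$ is lc. So $\tilde D$ is smooth or has a node. In the second case, we call the branches over $x$ \emph{nodal}.

Let $\Gamma_0\subset\Gamma$ be the subgroup preserving each component of $\tilde D$. It has index at most $2$, and equals $\Gamma$ if $\tilde D$ is smooth. By averaging, each component has an equation that is an eigenfunction of $\Gamma_0$. If the components are exchanged, we take one equation to be a translate of the other. We thus obtain coordinates $(u,v)$ in which
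\[
\tilde D=\{v=0\}\quad\text{or}\quad\tilde D=\{uv=0\},
\]
and $\Gamma$ acts by unitary monomial matrices, with diagonal subgroup $\Gamma_0$. The preimage of $\Supp B$ is the union of the mirrors of the reflections in $\Gamma$. After rescaling, the images $W_x$ of the bidisc $\mathbb D=\{|u|,|v|<1\}$ are small disjoint neighborhoods of the points $x\in\Sigma$.

Let $b$ be a branch over $x$, say the image of $\{v=0\}$. As $q$ is unramified along this axis, $\Gamma_0$ acts faithfully on it. So $u^{|\Gamma_0|}$ is a coordinate on $S^\nu$ at $b$. Put $n_b:=\infty$ if $b$ is nodal and $n_b:=|\Gamma_0|$ otherwise, and let $\Theta:=\sum(1-1/n_b)\,b$. The residues of $dv\wedge du/v$ and $dv\wedge du/uv$ along the axis are $du$ and $du/u$. Hence $\Theta$ is the different, and
\begin{equation}\label{eq:adjunction}
\deg(K_{S^\nu}+\Theta)=(K_X+\Delta)\cdot S\le0 .
\end{equation}

\medskip
\noindent\underline{\textit{Step 2:}} The local groups.

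Remove from $S$ the images of the discs $\{|u|\le\frac12,\ v=0\}$, one for each branch. Let $T$ be a thin tubular neighborhood of what remains. We choose it to meet $W_x$ in the collars $\{\frac12<|u|<1,\ |v|<2\eta\}/\Gamma_0$, one for each branch over $x$, where $\eta>0$ is small. Then $T\cap U=T\setminus S$. The collar of $b$, with $S$ removed, retracts onto the $2$-torus
\[
T_b:=\{|u|=\tfrac34,\ |v|=\eta\}/\Gamma_0 .
\]
Fix a base point in $T\cap U$, and join it to each $T_b$ by a path in $T\cap U$. Denote by
\[
R,\qquad A_b,\qquad G_b
\]
the images in $G$ of $\pi_1(T\cap U)$, $\pi_1(T_b)$ and $\pi_1(W_x\cap U)$, the last two taken along the path to $T_b$. The group $A_b$ is abelian, lies in $R\cap G_b$, and contains the meridian $\gamma$ of $S$. We claim that
\begin{equation}\label{eq:local}
[G_b:A_b]\le[\Gamma:\Gamma_0],\quad\text{and}\quad [A_b:\langle\gamma\rangle]\text{ divides }n_b\text{ if $b$ is not nodal.}
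\end{equation}

Indeed, the complement $\mathbb D^*$ of $\tilde D$ and of the mirrors in $\mathbb D$ is a Galois cover of $W_x\cap U$ with group $\Gamma$. Let $I\triangleleft G_b$ be the image of $\pi_1(\mathbb D^*)$. A meridian of a mirror maps to some $\gamma_P^{m_P}$, which is trivial in $G$. So $I$ is a quotient of $\pi_1(\mathbb D\setminus\tilde D)$, and this group is generated by loops in the torus $\{|u|=\frac34,\ |v|=\eta\}$. Therefore $I\subset A_b$, and $I=\langle\gamma\rangle$ if $b$ is not nodal. Finally, $G_b/I$ is a quotient of $\Gamma$ in which $\Gamma_0$ has image $A_b/I$. This proves \eqref{eq:local}.

\medskip
\noindent\underline{\textit{Step 3:}} Gluing.

The space $T\cap U$ is an oriented punctured disc bundle. So $\gamma$ is central in $R$, and $R/\langle\gamma\rangle$ is a quotient of $\pi_1(S\setminus\Sigma)$ in which a loop around $b$ generates $A_b/\langle\gamma\rangle$. By \eqref{eq:local}, we get a surjection
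\begin{equation}\label{eq:seifert}
\porb(S^\nu,\Theta)\twoheadrightarrow R/\langle\gamma\rangle .
\end{equation}
Apply Lemma~\ref{lem:neighborhood} and van Kampen's theorem to $V=T\cup\bigcup W_x$. The group $G$ is generated by $R$, by the groups $G_b$, and by one element $\tau$ for each point of $\Sigma$ carrying two branches $b,b'$. This element is a loop entering $W_x$ through one collar and leaving through the other, so it conjugates $G_b$ to $G_{b'}$.

If $b$ is not nodal, then $G_b=A_b\subset R$. Thus only the nodal branches matter, and by \eqref{eq:adjunction} there are at most two of them.

\emph{No nodal branch.} Then $G=R$, which is virtually polycyclic by \eqref{eq:adjunction} and \eqref{eq:seifert}.

\emph{One nodal branch $b$.} Then $(S^\nu,\Theta)$ is of cyclic type or has signature $(2,2,\infty)$, so $[R:A_b]\le2$ by \eqref{eq:seifert}. Also $[G_b:A_b]\le2$. Hence $A_b$ is normal in $G=\langle R,G_b\rangle$, and the quotient is generated by two elements of order at most $2$.

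\emph{Two nodal branches $b,b'$.} Then $(S^\nu,\Theta)=(\pp^1,b+b')$, so $A_b=R=A_{b'}$. If the branches lie over different points, then $G=\langle G_b,G_{b'}\rangle$, and again $A_b$ is normal with quotient generated by two elements of order at most $2$. If they lie over the same point, then $\Gamma=\Gamma_0$ there, so $G_b=G_{b'}=A_b$. Thus $A_b$ is normal in $G=\langle A_b,\tau\rangle$, with cyclic quotient.

In the last two cases, $G$ is an extension of a cyclic or dihedral group by a quotient of $\zz^2$. It is therefore polycyclic.
\end{proof}

\section{Log Calabi--Yau surfaces fibered over curves}\label{sec:fibration}

In this section, $(X,\Delta)$ is an lc Calabi--Yau surface pair and $f\colon X\to C$ is a \emph{$\pp^1$-fibration}, that is, a morphism onto a smooth curve with general fiber $F\simeq\pp^1$. For $t\in C$, write $f^*t=\sum\mu_PP$, and set
\[
n_t:=\gcd\{\mu_Pm_P\mid P\subset f^{-1}(t)\},\qquad \Delta_C:=\sum_{t\in C}(1-1/n_t)\,t .
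\]
Here $n_t=\infty$ exactly when all these $m_P$ are infinite. By adjunction, $\deg\Delta|_F=2$. So $(F,\Delta^{\st}|_F)$ is among the pairs of Subsection~\ref{subsec:curves}.

\begin{proposition}\label{prop:fibration}
In this situation, the following hold.
\begin{enumerate}
\item We have $\deg(K_C+\Delta_C)\le0$, and $G$ is virtually polycyclic.
\item Suppose that $(C,\Delta_C)$ is of elliptic type, and that $(X,\Delta)$ is not a klt pair with standard coefficients. Then Theorems~\ref{thm:main} and~\ref{thm:six} hold for $(X,\Delta)$.
\end{enumerate}
\end{proposition}

The proof rests on two lemmas. The first is the usual exact sequence; compare \cite[Lemma 1.5]{Nor83} and \cite[Proposition 4.1]{CC14}.

\begin{lemma}\label{lem:exact}
The image $N$ of $\porb(F,\Delta^{\st}|_F)$ in $G$ is normal, and $G/N\simeq\porb(C,\Delta_C)$. Conjugation by an element of $G$ sends the meridian of a marked point of $F$ to an $N$-conjugate of the meridian of a marked point with the same coefficient.
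\end{lemma}

\begin{proof}
Over a small enough Zariski open set $C'\subset C$, the surface $U':=U\cap f^{-1}(C')$ is a bundle of punctured spheres. So
\[
\pi_1(F\cap U)\to\pi_1(U')\to\pi_1(C')\to1
\]
is exact. The monodromy preserves the orientation and permutes the punctures lying on each component of $\Delta^{\st}$, which gives the last assertion. Now compute $G$ on $U'$. The meridian of a horizontal curve is trivial in $\pi_1(C')$, and that of a curve $P$ over $t$ maps to a conjugate of $\gamma_t^{\mu_P}$. Hence $G/N$ is the quotient of $\pi_1(C')$ by the relations $\gamma_t^{\mu_Pm_P}=1$ with $m_P<\infty$.
\end{proof}

\begin{lemma}\label{lem:ruled}
Let $(Y,\Delta_Y)$ be an lc Calabi--Yau surface pair with a $\pp^1$-fibration over a curve of genus $g\ge1$. Then $g=1$. If no horizontal component of $\Delta_Y$ has coefficient one, then $(Y,\Delta_Y)$ is klt and $\Delta_Y$ has no vertical component.
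\end{lemma}

\begin{proof}
Let $(\tilde Y,\tilde\Delta)$ be the crepant pullback to the minimal resolution. Contract $(-1)$-curves in fibers to reach a $\pp^1$-bundle $Y_0$, and let $\Delta_0$ be the image of $\tilde\Delta$. Since $K_{\tilde Y}+\tilde\Delta\equiv0$, this contraction is crepant and $K_{Y_0}+\Delta_0\equiv0$.

Suppose that $Y_0$ contains a curve $\sigma$ with $\sigma^2<0$, and let $d\le1$ be its coefficient in $\Delta_0$. This curve is horizontal, so $p_a(\sigma)\ge g$, and
\[
0=(K_{Y_0}+\Delta_0)\cdot\sigma\ge(K_{Y_0}+d\sigma)\cdot\sigma\ge 2g-2+(1-d)|\sigma^2| .
\]
Thus $g=1$ and $d=1$, and there is nothing more to prove.

Otherwise, any two curves on $Y_0$ have non-negative intersection. From $\Delta_0^2=K_{Y_0}^2=8(1-g)$, we get $g=1$ and $P\cdot P'=0$ for all components $P,P'$ of $\Delta_0$, distinct or not. Then $K_{Y_0}\cdot P=P^2=0$. So $P$ is horizontal of arithmetic genus one, hence smooth, and $\Supp\Delta_0$ is smooth. If all coefficients are less than one, then $(Y_0,\Delta_0)$ is klt, and all exceptional divisors over it have positive discrepancy \cite[2.31]{KM98}. As $\tilde\Delta\ge0$, this forces $\tilde Y=Y_0$, and the second assertion follows.
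\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibration}]
A normal subgroup of finite index in $G/N$ defines a cover $E\to C$. The cover attached to its preimage in $G$ is the normalization of $X\times_CE$, which has a $\pp^1$-fibration over $E$.

\medskip
(1) Suppose that $\deg(K_C+\Delta_C)>0$. Replacing the infinite $n_t$ by large integers keeps the degree positive, and exhibits a cocompact Fuchsian group as a quotient of $G/N$. By Selberg's lemma, this Fuchsian group has a torsion-free normal subgroup of finite index. The corresponding curve $E$ has genus at least $2$, contradicting Lemma~\ref{lem:ruled}. So the degree is at most zero. Both $N$ and $G/N$ are then virtually polycyclic, and so is $G$.

\medskip
(2) Let $G_0\triangleleft G$ be the preimage of the lattice $\zz^2\triangleleft G/N$. It has index at most $6$, and the attached cover $Y$ is fibered over an elliptic curve.

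We first check that $(F,\Delta^{\st}|_F)$ is not of elliptic type. If it were, then $\Delta|_F=\Delta^{\st}|_F$ for degree reasons, so the horizontal coefficients of $\Delta$ would be standard and less than one. By Lemma~\ref{lem:ruled} and \eqref{eq:coeff}, the pair $(Y,\Delta_Y)$ would be klt, and $d_P=1-1/e_P$ for every vertical $P$. So $(X,\Delta)$ would be klt with standard coefficients, which is excluded.

Next, we find a subgroup $M\subset N$, normal in $G$, such that:
\begin{itemize}
\item[(i)] the image of $G$ in ${\rm Aut}(M)$ has order at most $120$;
\item[(ii)] the centralizer $Z$ of $M$ in $N$ lies in $M$, and is cyclic or $(\zz/2\zz)^2$.
\end{itemize}
If the fiber is of cyclic type, let $z$ be a meridian generating $N$. If it is of dihedral type, let $z\in N$ be the meridian of the third point, and assume for now that $z^2\ne1$. In both cases, every $G$-conjugate of $z$ is $z^{\pm1}$ by Lemma~\ref{lem:exact}. So $M:=\langle z\rangle$ works, with $Z=M$. In all remaining cases, $N$ is a quotient of $(\zz/2\zz)^2$, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$. It is thus one of these four groups, or $\mathfrak S_3$, or cyclic of order at most $3$. Then $M:=N$ works.

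Let $G_1$ be the centralizer of $M$ in $G_0$. It is normal in $G$, of index at most $720$. By (ii), it is a central extension
\[
1\to Z\to G_1\to\Lambda\to1,
\]
where $\Lambda\simeq\zz^2$ has finite index in $G_0/N$. Lift a basis of $\Lambda$ to $b,c\in G_1$, so that $[b,c]\in Z$.

If $Z$ is cyclic, it has a generator $a$ with $a^k[b,c]=1$ for some $k\ge0$. Then $G_1$ is abelian of rank at most $3$ if $k=0$, and a quotient of $H_k$ if $k\ge1$. If $Z\simeq(\zz/2\zz)^2$, then the preimage $\langle Z,b^2,c^2\rangle$ of $2\Lambda$ is abelian of rank at most $4$, and normal of index at most $2880$ in $G$. This proves Theorem~\ref{thm:main} for $(X,\Delta)$.

Finally, suppose that $G$ is not virtually abelian. Since $[b^n,c^n]=[b,c]^{n^2}$, the element $[b,c]$ has infinite order. So $M=Z\simeq\zz$ and $G_1\simeq H_k$ with $k\ge1$. The group $G$ acts on $\Lambda$ by rotations, which have determinant one. It therefore fixes $[b,c]$, and so centralizes $M$. Thus $G_1=G_0$, which proves Theorem~\ref{thm:six} for $(X,\Delta)$.
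\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

We begin with the qualitative statement.

\begin{proposition}\label{prop:polycyclic}
If $(X,\Delta)$ is an lc Calabi--Yau surface pair, then $G$ is virtually polycyclic.
\end{proposition}

\begin{proof}
We may assume that $(X,\Delta)$ is $\qq$-factorial and dlt. Put $B:=\Delta^{\st}-\lfloor\Delta\rfloor$. By \eqref{eq:dlt}, the pair $(X,B)$ is klt, and we run a $(K_X+B)$-MMP \cite[3.47]{KM98}. Along the way, $(X,B)$ stays $\qq$-factorial and klt. Each step is crepant for $(X,\Delta)$, which thus stays lc and Calabi--Yau. By Lemma~\ref{lem:birational}, we may replace $X$ by the last surface.

If $K_X+B\equiv-(\Delta-B)$ is nef, then $\Delta=B$, and Theorem~\ref{thm:CC}(2) applies. If $X$ is a Mori fiber space over a curve, then Proposition~\ref{prop:fibration}(1) applies. Otherwise, $\rho(X)=1$ and $-(K_X+B)$ is ample. If $\lfloor\Delta\rfloor=0$, then $G=\porb(X,B)$ is finite by Theorem~\ref{thm:CC}(2). If not, any component $S$ of $\lfloor\Delta\rfloor$ is ample, and
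\[
(K_X+\Delta^{\st})\cdot S=-(\Delta-\Delta^{\st})\cdot S\le0 .
\]
So Proposition~\ref{prop:ample} applies to $(X,\Delta^{\st})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:six}]
We may assume that $(X,\Delta)$ is $\qq$-factorial and dlt. In the first two cases below, $G$ is virtually abelian, so Theorem~\ref{thm:six} concerns only the third.

\medskip
\noindent\underline{\textit{Case 1:}} The pair $(X,\Delta)$ is klt with standard coefficients.

By abundance, $n(K_X+\Delta)={\rm div}(h)$ for some $n\ge1$ and some rational function $h$. The normalization of $X$ in $\cc(X)(h^{1/n})$ has ramification index $m_P$ over each $P$, and is \'etale over $U$ by purity. So it is the cover attached to a normal subgroup of finite index in $G$. As $G$ is virtually abelian by Theorem~\ref{thm:CC}(2), this subgroup contains a free abelian subgroup $H$, possibly trivial, which is normal and of finite index in $G$.

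Let $Y$ be the cover attached to $H$. Then $e_P=m_P$ for all $P$, so $\Delta_Y=0$ and $K_Y\sim{\rm div}(h^{1/n})\sim0$. Being klt, $Y$ has Du Val singularities, and its minimal resolution $\tilde Y$ is a K3 or an abelian surface. The meridians of the curves over $P$ are exactly the conjugates of $\gamma_P^{m_P}$ in $\pi_1(U)$, so $\pi_1(Y_{\rm reg})=H$. The group $\pi_1(\tilde Y)$ is obtained from it by killing the images of the local fundamental groups of $Y$. These are finite and $H$ is torsion-free, so $\pi_1(\tilde Y)=H$.

If $\tilde Y$ is a K3 surface, then $H=1$. So $G$ acts faithfully on $\tilde Y$, and $|G|\le3840$ by Theorem~\ref{thm:finite}(3).

If $\tilde Y$ is abelian, it has no rational curve, so $Y=\tilde Y=\cc^2/H$. Then $G$ is the group of all lifts to $\cc^2$ of the automorphisms in $G/H$, and these lifts are affine maps. The translations in $G$ form a normal subgroup containing $H$ with finite index, hence a lattice $\zz^4$. The finite quotient acts faithfully on this lattice, so it has order at most $5760$ by Theorem~\ref{thm:finite}(4).

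\medskip
\noindent\underline{\textit{Case 2:}} The covers attached to all normal subgroups of finite index are rational.

Then every finite quotient of $G$ embeds in ${\rm Bir}(\pp^2)$. As $G$ is finitely generated, it has finitely many normal subgroups of index at most $7200$. Suppose that none is abelian, and pick a non-trivial commutator of two elements in each. By Proposition~\ref{prop:polycyclic}, $G$ is residually finite, so all these commutators survive in one finite quotient. That quotient has no normal abelian subgroup of index at most $7200$, contradicting Theorem~\ref{thm:finite}(1).

So $G$ has a normal abelian subgroup $A$ of index at most $7200$, and $A$ is finitely generated. For each prime $\ell$, the group $A/\ell A$ lies in the finite quotient $G/\ell A$. It has rank at most $4$ by Theorem~\ref{thm:finite}(2). Hence $A$ has rank at most $4$.

\medskip
\noindent\underline{\textit{Case 3:}} Some cover $Y$ is not rational, and we are not in Case 1.

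Let $H$ be the subgroup defining $Y$, and let $(\tilde Y,\tilde\Delta)$ be the crepant pullback to the minimal resolution. If a multiple of $K_{\tilde Y}\equiv-\tilde\Delta$ were effective, then $\tilde\Delta=0$. By \eqref{eq:coeff}, we would be in Case 1. So $\kappa(\tilde Y)=-\infty$, and $\tilde Y$ has a $\pp^1$-fibration over a curve $E$ of genus $g\ge1$. All rational curves on $\tilde Y$ lie in fibers.

The surface $Y$ is klt, because $K_Y$ is the pullback of $K_X+\sum(1-1/e_P)P$, to which \eqref{eq:dlt} applies. So the exceptional curves of $\tilde Y\to Y$ are rational, and the fibration descends to $Y\to E$. The group $G/H$ permutes the fibers. Passing to quotients, we obtain a morphism
\[
f\colon X\to C:=E/(G/H).
\]
Each fiber of $f$ is the image of one fiber of $Y\to E$, so $f$ is a $\pp^1$-fibration.

Let $r_t$ be the ramification index of $E\to C$ over $t$, and let $P\subset f^{-1}(t)$ be a curve. A curve of $Y$ over $P$ has multiplicity $\mu_Pe_P$ in the fiber of $Y\to C$. This map factors through $E$, so $r_t$ divides $\mu_Pe_P$, and hence $\mu_Pm_P$. Thus $r_t$ divides $n_t$. The Hurwitz formula and Proposition~\ref{prop:fibration}(1) give
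\[
0\le\frac{2g-2}{\deg(E/C)}=\deg\Big(K_C+\sum_t(1-1/r_t)\,t\Big)\le\deg(K_C+\Delta_C)\le0 .
\]
So $n_t=r_t<\infty$ for all $t$, and $(C,\Delta_C)$ is of elliptic type. Both theorems now follow from Proposition~\ref{prop:fibration}(2).
\end{proof}

\section{Examples}

The constants of Theorem~\ref{thm:main} cannot be improved. Abelian surfaces give rank $4$, and \cite[Section 10]{GLM23} realizes every $H_k$, as well as the group $(\mathfrak A_5\times\mathfrak A_5)\rtimes\zz/2\zz$ of order $7200$. We end with two illustrations of Proposition~\ref{prop:ample}.

\begin{example}
Let $(X,S+B)$ be a plt Fano surface pair of Picard rank one with standard coefficients, such that adjunction to $S$ has signature $(2,3,n)$ with $n\in\{3,4,5\}$. These pairs occupy most of \cite[Section 8]{GLM23}. A plt pair has no nodal branch, so $G=R$. By \eqref{eq:seifert}, the meridian of $S$ generates a central subgroup of index at most $60$, whatever the singularities of $X$ and the position of $B$.
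\end{example}

\begin{example}
Let $X=\pp^2$, and let $\Delta=S$ be a nodal cubic. There are two nodal branches over one point, and $V\cap U$ is homotopy equivalent to a torus bundle over a circle with hyperbolic monodromy. Its fundamental group is polycyclic but not virtually nilpotent, although its quotient $G$ is $\zz/3\zz$. This is why we aim for polycyclicity first, and obtain nilpotency only afterwards, from the finite covers.
\end{example}

\end{document}
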